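\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\BC}{\mathbb C}
\newcommand{\BP}{\mathbb P}
\newcommand{\ot}{\otimes}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The border rank of $2\times 2$ matrix multiplication]
{A short proof that $2\times 2$ matrix multiplication has border rank seven}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Two $2\times 2$ matrices can be multiplied with seven multiplications instead of eight, as Strassen \cite{Str69} discovered in 1969. Seven cannot be lowered to six, by work of Hopcroft and Kerr \cite{HK} and of Winograd \cite{Win}. It is harder to show that six multiplications do not even suffice to approximate the product arbitrarily well. This is a question about \emph{border rank}, a notion that goes back to \cite{BCRL}.

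Let $A,B,C$ be complex vector spaces. The \emph{rank} of $T\in A\ot B\ot C$ is the least number of tensors $a\ot b\ot c$ with sum $T$. Write $\sigma_r$ for the Zariski closure of the set of tensors of rank at most $r$. It is the cone over the $r$-th secant variety of the Segre variety $\BP A\times\BP B\times\BP C$, and it contains every limit of tensors of rank at most $r$. The \emph{border rank} of $T$ is the least $r$ with $T\in\sigma_r$. From now on $A,B,C$ are four dimensional, with bases $x_{ij}$, $y_{jk}$, $c_{ik}$, where $i,j,k\in\{1,2\}$. Matrix multiplication is the tensor
$$
M=\sum_{i,j,k}x_{ij}\ot y_{jk}\ot c_{ik}.
$$

\begin{theorem}[Landsberg \cite{Lan}]\label{main}
The border rank of $M$ is seven.
\end{theorem}

The proof in \cite{Lan} sorts the points of $\sigma_6\setminus\sigma_5$ into types and excludes each type. Hauenstein, Ikenmeyer and Landsberg \cite{HIL} gave a computer proof using a polynomial of degree $20$. Conner, Harper and Landsberg \cite{CHL} gave proofs that can be checked by hand, based on the border apolarity of Buczy\'nska and Buczy\'nski \cite{BB}. They reduce to subspaces fixed by a Borel subgroup, list the three candidates from a weight diagram, and exclude these by rank calculations. The simplest proof we know of is that of Dole\v z\'alek and Micha\l ek \cite[Prop.~5.1]{DM}. They construct a $64\times 64$ matrix, quadratic in the tensor, whose rank is at most $60$ on $\sigma_6$. They then evaluate it at $M$, split it into five blocks, and check that the blocks are invertible.\footnote{The preprint \cite{Fri} announced the bound $2n^2-n+1$ for $n\times n$ matrices. To our knowledge it was withdrawn, and it is not among the proofs listed in \cite{CHL,DM}.}

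The proof given here is a dimension count. It uses no normal forms, group actions or lists of candidates, and there is no flattening matrix or determinant to evaluate. We let the entries of the two matrices anticommute. If $M$ were in $\sigma_6$, the four entries of the product would lie in a six dimensional space $E$ whose products with $A$ and with $B$ each have dimension at most $6\cdot 3=18$. The four entries already account for $16$ dimensions of each product. A substitution that kills these entries exhibits three further dimensions in one of the two, and $16+3>18$.

The closest earlier work is \cite{CHL}. The two bounds of $18$ are its $(210)$ and $(120)$ tests, which we reprove, and the idea of working modulo the $16$ dimensions appears there in representation-theoretic form. The number $16$ is the rank of a Koszul flattening in the sense of \cite{LO}, a construction that grew out of \cite{Str83}. What is new is the use of the substitution \eqref{subst} together with Lemma~\ref{three}, which excludes all spaces $E$ at once.

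We prove that lemma in \S 2, derive the condition on points of $\sigma_6$ in \S 3, and apply both to $M$ in \S 4.

\section{Products of subspaces in an exterior algebra}

Multiplication in an exterior algebra $\Lambda V$ is written by juxtaposition, so that $vv=0$ and $vv'=-v'v$ for $v,v'\in V$. If $P,Q$ are linear subspaces of an algebra, $PQ$ denotes the span of the products $pq$ with $p\in P$, $q\in Q$. We write $P[t]$ for the polynomials with coefficients in $P$, where the variable $t$ commutes with everything. Spans $\langle\cdots\rangle$ and dimensions are always taken over $\BC$.

Let $U$ and $W$ have bases $u_1,u_2$ and $w_1,w_2$. The following lemma takes place in the algebra $\Lambda(U\oplus W)[t]$.

\begin{lemma}\label{three}
If $F\subset (UW)[t]$ is two dimensional, then $(U+tU)F$ or $F(W+tW)$ has dimension at least three.
\end{lemma}

\begin{proof}
A nonzero finite dimensional space $R$ of polynomials is strictly smaller than $R+tR$, because $t$ times an element of maximal degree is not in $R$. So it suffices to show that $UF$ or $FW$ has dimension at least two.

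Suppose $\dim UF\le 1$. Write each $f\in F$ as $u_1p_1+u_2p_2$ with $p_1,p_2\in W[t]$. Then $UF$ contains
$$
u_1f=u_1u_2p_2\qquad\text{and}\qquad -u_2f=u_1u_2p_1 .
$$
Hence all the $p_1,p_2$ that occur, as $f$ ranges over $F$, are scalar multiples of a single nonzero $p\in W[t]$. Thus $F\subseteq\langle u_1p,u_2p\rangle$, and equality holds since $\dim F=2$. Choose $w\in W$ with $pw\ne0$. Then $u_1pw$ and $u_2pw$ are independent elements of $FW$.
\end{proof}

\section{A condition satisfied by the points of $\sigma_6$}

We now work in $\Lambda(A\oplus B)$ and identify $A\ot B$ with its $16$ dimensional subspace $AB$. A tensor $T\in A\ot B\ot C$ can be written uniquely as $\sum_{i,k}T_{ik}\ot c_{ik}$. We call the four elements $T_{ik}\in AB$ its \emph{slices}.

\begin{proposition}[cf.\ \cite{BB,CHL}]\label{test}
If $T\in\sigma_6$, then the slices of $T$ lie in a six dimensional subspace $E\subset AB$ with
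\begin{equation}\label{eighteen}
\dim AE\le 18\qquad\text{and}\qquad \dim EB\le 18 .
\end{equation}
\end{proposition}

\begin{proof}
First let $T$ have rank at most six. Its slices lie in the span of at most six products $ab$. Adding further products if necessary, we obtain a space $E$ with a basis of six products. Since $aa=bb=0$, each basis element $ab$ contributes at most three dimensions to $AE$ and at most three to $EB$. This gives \eqref{eighteen}.

It remains to see that the set of tensors admitting such an $E$ is Zariski closed. Let $G$ be the Grassmannian of six dimensional subspaces of $AB$. On a standard chart of $G$, the space $E$ has a basis $e_1,\dots,e_6$ depending polynomially on the coordinates. Our conditions say that the three sets
$$
\{e_l\}\cup\{T_{ik}\},\qquad \{x_{ij}e_l\},\qquad \{e_ly_{jk}\}
$$
span at most $6$, $18$ and $18$ dimensions. They are given by the vanishing of minors, so they define a closed set of pairs $(T,E)$. For a projective variety $G$ and any variety $Y$, the projection $Y\times G\to Y$ takes closed sets to closed sets \cite[Thm.~3.12]{Har}. The proposition follows.
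\end{proof}

\section{Matrix multiplication}

The slices of $M$ are the entries $z_{ik}=x_{i1}y_{1k}+x_{i2}y_{2k}$ of the product matrix. Let $Z\subset AB$ be their span, which is four dimensional.

\begin{lemma}\label{sixteen}
$\dim AZ=\dim ZB=16$.
\end{lemma}

\begin{proof}
Suppose $\sum_{i,k}a_{ik}z_{ik}=0$ with $a_{ik}\in A$. The coefficient of $y_{jk}$ gives $a_{1k}x_{1j}+a_{2k}x_{2j}=0$. Multiplying by $x_{2j}$ or by $x_{1j}$, as in Cartan's lemma, we get $a_{ik}x_{1j}x_{2j}=0$, that is, $a_{ik}\in\langle x_{1j},x_{2j}\rangle$. This holds for both $j=1$ and $j=2$, so every $a_{ik}$ is zero. Hence $\dim AZ=4\cdot 4$. The argument for $ZB$ is the same, with the rows of $(y_{jk})$ in place of the columns of $(x_{ij})$.
\end{proof}

\begin{proposition}\label{lower}
$M\notin\sigma_6$.
\end{proposition}

\begin{proof}
Otherwise Proposition~\ref{test} gives a six dimensional space $E$ with $Z\subset E\subset AB$ that satisfies \eqref{eighteen}. Consider the entrywise substitution
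\begin{equation}\label{subst}
\begin{pmatrix}x_{11}&x_{12}\\ x_{21}&x_{22}\end{pmatrix}\mapsto
\begin{pmatrix}u_1&tu_1\\ u_2&tu_2\end{pmatrix},
\qquad
\begin{pmatrix}y_{11}&y_{12}\\ y_{21}&y_{22}\end{pmatrix}\mapsto
\begin{pmatrix}tw_1&tw_2\\ -w_1&-w_2\end{pmatrix}.
\end{equation}
The new entries anticommute and square to zero, so \eqref{subst} defines an algebra homomorphism $\phi:\Lambda(A\oplus B)\to\Lambda(U\oplus W)[t]$. It has $\phi(A)=U+tU$ and $\phi(B)=W+tW$.

The product of the two new matrices is zero, so $\phi(Z)=0$. The space $\phi(AB)$ has the basis $t^du_iw_k$, $0\le d\le 2$, so its dimension is $12=16-4$. Therefore $Z$ is the whole kernel of $\phi$ on $AB$, and $F=\phi(E)$ is two dimensional.

Now $\phi$ maps $AE$ onto $(U+tU)F$ and kills the subspace $AZ$. Likewise it maps $EB$ onto $F(W+tW)$ and kills $ZB$. By Lemma~\ref{sixteen},
$$
\dim AE\ \ge\ 16+\dim\,(U+tU)F,\qquad \dim EB\ \ge\ 16+\dim F(W+tW).
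$$
By Lemma~\ref{three}, one of the right hand sides is at least $19$. This contradicts \eqref{eighteen}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition~\ref{lower} is the lower bound. The upper bound is Strassen's algorithm \cite{Str69}: the seven products
\begin{gather*}
m_1=(x_{11}+x_{22})(y_{11}+y_{22}),\qquad m_2=(x_{21}+x_{22})y_{11},\\
m_3=x_{11}(y_{12}-y_{22}),\qquad m_4=x_{22}(y_{21}-y_{11}),\qquad m_5=(x_{11}+x_{12})y_{22},\\
m_6=(x_{21}-x_{11})(y_{11}+y_{12}),\qquad m_7=(x_{12}-x_{22})(y_{21}+y_{22})
\end{gather*}
satisfy
\begin{gather*}
z_{11}=m_1+m_4-m_5+m_7,\qquad z_{12}=m_3+m_5,\\
z_{21}=m_2+m_4,\qquad z_{22}=m_1-m_2+m_3+m_6,
\end{gather*}
so $M$ has rank at most seven.
\end{proof}

\begin{remark}
No step depends on the characteristic, so the proof holds as written with $\BC$ replaced by any algebraically closed field. By contrast, the matrix of \cite{DM} has four blocks of determinant $-3$ at $M$. In characteristic three its rank drops to $60$, and it no longer separates $M$ from $\sigma_6$.
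\end{remark}

\end{document}
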